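\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{propintro}[thmintro]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarkintro}{Remark}

\newcommand{\KK}{\mathbb K}
\newcommand{\G}{\mathfrak G}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\AAA}{\mathscr A}
\newcommand{\br}{\mathbf r}
\newcommand{\bt}{\mathbf t}
\newcommand{\oU}{\overline U}
\newcommand{\tU}{\widetilde U}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

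\begin{document}

\title[Kac--Moody groups in dimension two]{Presentation and purity of Kac--Moody groups over regular rings of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a two-dimensional regular local ring with infinite residue field and with field of fractions $\KK$. We prove that Tits' Kac--Moody group $\G_A(R)$, which is defined by generators and relations, embeds in $\G_A(\KK)$ for every $3$-spherical generalised Cartan matrix $A$. For $2$-spherical $A$, we show that its image contains every element that is integral in codimension one. Neither sphericity bound can be lowered. We also obtain global versions for unipotent subgroups over smooth affine surfaces. In indefinite type, the previously published injectivity results concern valuation rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=(a_{ij})_{i,j\in I}$ be a generalised Cartan matrix (GCM). For every commutative ring $R$, Tits \cite{Tit87} defined a group $\G_A(R)$ by a presentation modelled on Steinberg's, and showed that it is the right notion of minimal Kac--Moody group when $R$ is a field. For a domain $R$ with field of fractions $\KK$, consider the canonical map
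$$\varphi_R\colon\G_A(R)\to\G_A(\KK).$$
The presentation can be defective in two ways. Relations may be missing, so that $\varphi_R$ has a kernel. Generators may be missing, so that its image does not contain all $R$-integral elements.

When $A$ is a Cartan matrix and $R$ is local, neither defect occurs \cite{Ste73}. When $A$ is of untwisted affine type, the two questions are essentially about unstable $K_2$ and $K_1$ of $R[t,t^{-1}]$. The natural class of rings is then that of regular rings: for these one has homotopy invariance theorems \cite{Sus77,Tul83,Sta14,Sin25}, while for singular rings the groups $NK_2$ and $NK_1$ are obstructions. The proofs of these theorems localise at prime ideals involving the loop variable $t$, an operation with no counterpart in indefinite type.

Call $A$ \emph{$n$-spherical} if all its principal submatrices of size at most $n$ are Cartan matrices. Marquis and M\"uhlherr \cite{MM25} proved that $\varphi_R$ is injective when $A$ is $2$-spherical and $R$ is a valuation ring, under a mild condition on the residue field. Corveleyn \cite{Cor26} gave a second proof in the simply laced $3$-spherical case, along with a presentation of the unipotent subgroups. Both arguments use that every chamber of the building of $\G_A(\KK)$ is defined over $R$. No other local domain has this property: over $\mathbb C[[a,b]]$, it already fails for the point $(a:b)$ of a projective line.

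We settle both questions in dimension two, for infinite residue fields. Write $\G_A^{\min}(R)$ for the image of $\varphi_R$ when $R$ is local. Write $\mathrm{CT}_A(R)$ for the \emph{Curtis--Tits amalgam}, the colimit of the simply connected Chevalley groups over $R$ attached to the subsets of $I$ of size at most $2$. In the next three statements, $R$ is a \emph{two-dimensional regular local ring with infinite residue field}. It may have mixed characteristic, and $A$ need not be symmetrisable.

\begin{thmintro}\label{thmA}
If $A$ is $3$-spherical, then the canonical morphisms
$$\mathrm{CT}_A(R)\to\G_A(R)\to\G_A^{\min}(R)$$
are isomorphisms. Thus $\varphi_R$ is injective.
\end{thmintro}

This applies to every simply laced diagram without triangles, for instance to $E_{10}$ and $E_{11}$.

The second result is a purity theorem: $\G_A^{\min}$ has the Hartogs property of an affine group scheme. It also answers, for these rings, the integrality question that \cite{ACLM} poses over $\mathbb Z$. Let $V(\lambda)_R$ be the $R$-form of the integrable module of highest weight $\lambda$, and let $v\in V_R=V(\rho)_R$ be the highest weight vector for the sum $\rho$ of the fundamental weights.

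\begin{thmintro}\label{thmB}
Let $A$ be $2$-spherical. For $g\in\G_A(\KK)$, the following are equivalent:
\begin{enumerate}
\item $g\in\G_A^{\min}(R)$.
\item $g\in\G_A^{\min}(R_\pp)$ for every prime ideal $\pp$ of height one.
\item $g$ stabilises $V(\lambda)_R$ for every dominant weight $\lambda$.
\end{enumerate}
Moreover, every $u\in U^-_\KK$ with $uv\in V_R$ is a product of elements $x_{-\alpha_i}(r)$ with $i\in I$ and $r\in R$.
\end{thmintro}

The bounds in both theorems are optimal. In particular, the theorem of \cite{MM25} does not carry over to dimension two as it stands.

\begin{propintro}\label{propC}
Suppose that $A$ is not spherical.
\begin{enumerate}
\item If $|I|=2$, then the implication $(2)\Rightarrow(1)$ of Theorem~\ref{thmB} fails.
\item If $|I|=3$ and $A$ is $2$-spherical, then $\varphi_R$ is not injective.
\end{enumerate}
\end{propintro}

For unipotent subgroups, the results globalise. The next theorem applies for example to $\mathbb C[X,Y]$.

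\begin{thmintro}\label{thmD}
Let $R$ be the coordinate ring of a smooth irreducible affine surface over an infinite field, and let $A$ be $2$-spherical.
\begin{enumerate}
\item The group $\{u\in U^-_\KK\mid uv\in V_R\}$ is generated by the elements $x_{-\alpha_i}(r)$ with $i\in I$ and $r\in R$.
\item If $A$ is simply laced and $3$-spherical, then this group is the amalgam of its standard subgroups of rank at most $2$, and $\varphi_R$ is injective on $U^\pm_R$.
\end{enumerate}
\end{thmintro}

\begin{remarkintro}
Theorems~\ref{thmA} and~\ref{thmB} are the cases $n=3$ and $n=2$ of a geometric statement: if $A$ is $n$-spherical, the chambers defined over $R$ span an $(n-2)$-connected complex (Theorem~\ref{thm:conn}). To prove it, we attach to each chamber of the building over $\KK$ the order of vanishing $\mu$ of its Pl\"ucker vector at the closed point. This function has large plateaus, which we cross by moving chambers in generic polynomial families.

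Several ingredients have known sources. The filtration argument is a variant of that of Devillers and M\"uhlherr \cite{DM07}. General position arguments in spherical buildings go back to Abramenko \cite{Abr96}. Dimension two enters through the freeness of reflexive modules, as in the classical purity theorem for torsors \cite{CTS79}. Proposition~\ref{propC} is in the spirit of Cohn's matrix \cite{Coh66} and of Wendt's examples in rank two \cite{Wen12}. Theorem~\ref{thmD} follows from the local results by the patching method of \cite{Qui76,Sus77,Tul83}, with an idempotent ideal in the role of the pro-groups of \cite{LSV24}.
\end{remarkintro}

\begin{remarkintro}
We do not know whether Theorems~\ref{thmA} and~\ref{thmB} hold for regular local rings of dimension at least three, where Lemma~\ref{lem:panel}(1) breaks down. Nor do we treat finite residue fields, since our general position arguments need infinitely many points.
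\end{remarkintro}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:frames} and~\ref{sec:families} study chambers over $R$, first individually and then in families. Section~\ref{sec:ample} proves a connectivity criterion for arbitrary buildings. We apply it in Section~\ref{sec:main} to obtain the local results, and we pass to surfaces in Section~\ref{sec:global}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Kac--Moody groups}
We follow the notation of \cite{MM25} and work with groups of simply connected type; see \cite{Mar18} for background. Let $\mathcal W$ be the Weyl group and $\Phi$ the set of real roots. For a ring $S$, the group $G_S=\G_A(S)$ is generated by root elements $x_\alpha(r)$, with $\alpha\in\Phi$ and $r\in S$. It contains a torus $T_S\cong(S^\times)^I$ and the subgroups $U_S^\pm$ generated by the positive and the negative root elements. We put $x_{\pm i}=x_{\pm\alpha_i}$ and $\wt s_i=x_i(1)x_{-i}(1)x_i(1)$. The corresponding lift of $w\in\mathcal W$ is $\wt w$. The Cartan--Chevalley involution $\omega$ exchanges $U_S^+$ and $U_S^-$.

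Over the field $\KK$ we drop the subscript and write $G$, $T$, $U^\pm$ and $B=TU^+$. We have $G=\coprod_wU^-\wt wB$ and $U^-\cap B=\{1\}$. There are morphisms $\varphi_i\colon\SL_2(\KK)\to G$ with $\varphi_i\begin{psmallmatrix}1&r\\0&1\end{psmallmatrix}=x_i(r)$. For a subring $S\subseteq\KK$, let $\oU^-_S$ be the image of $U_S^-$ in $G$. If $S$ is local, let $G_S^{\min}$ be the image of $G_S$.

A subset $J\subseteq I$ is \textbf{spherical} if $\mathcal W_J$ is finite; its longest element is then denoted $w_J$. For such $J$, let $L_J$ be the simply connected Chevalley--Demazure group scheme of type $J$, with standard subgroups $B_J$ and $U_J^\pm$. We view $L_J(\KK)$ inside $G$. The standard parabolic subgroup $P_J$ has a Levi decomposition \cite[\S6.2]{Rem02}:
$$P_J=TL_J(\KK)\ltimes U^J,\qquad U^+=U_J^+(\KK)\ltimes U^J,\qquad U^J=U^+\cap\wt w_JU^+\wt w_J^{-1}.$$
Here $U^J$ is the normal closure in $U^+$ of the positive root groups not contained in $U_J^+(\KK)$. If $S$ is local, $L_J(S)$ is generated by root elements.

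\subsection{Known results in the $2$-spherical case}
Let $A$ be $2$-spherical and let $S$ be a ring with no quotient $\mathbb F_2$ or $\mathbb F_3$.
\begin{enumerate}
\item[(F1)] The groups $U_S^\pm$ are generated by the elements $x_{\pm i}(r)$ \cite[Proposition~4.2]{MM25}.
\item[(F2)] If $S$ is local with residue field $k$, then the preimage of $U_k^-T_kU_k^+$ under $G_S\to G_k$ is $U_S^-T_SU_S^+$ \cite[Corollary~5.4]{MM25}.
\item[(F3)] If $S$ is local, then $\mathrm{CT}_A(S)\to G_S$ is an isomorphism. This is due to Allcock \cite[Theorem~1.1 and Corollary~1.3]{All16}; see \cite[Remark~2]{MM25}.
\end{enumerate}
Let $\tU(S)$ be the colimit of the groups $U_J^-(S)$ with $|J|\le2$. The commutator relations give a morphism $\tU(S)\to U_S^-$, which is onto by (F1).

\subsection{Highest weight modules}
Let $\lambda$ be a dominant weight. Inside the irreducible module of highest weight $\lambda$, the divided powers of the Chevalley generators generate a lattice $V(\lambda)$ from a highest weight vector $v_\lambda$. This lattice is a free $\mathbb Z$-module, graded by depth in $\bigoplus_i\mathbb N\alpha_i$. The group $G_S$ acts on $V(\lambda)_S=V(\lambda)\otimes S$, functorially in $S$, and $x_\alpha(r)$ acts on each vector by a polynomial in $r$ \cite[\S\S2--3]{Rou16}. The vector $v_\lambda$ is fixed by $U_S^+$, and $T_S$ acts on it through $\lambda$. Over a local ring, a vector is \textbf{unimodular} if one of its coordinates is a unit.

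Put $V=V(\rho)$ and $v=v_\rho$, and let $v^*$ be the coefficient of $v$. The form $v^*$ is invariant under $U_S^-$. Over a field, $v^*(gv)\ne0$ holds exactly when $g$ lies in the big cell. Hence, in the situation of (F2),
\begin{equation}\label{eq:bigcell}
g\in G_S,\quad v^*(gv)\in S^\times\quad\Longrightarrow\quad g\in U_S^-T_SU_S^+.
\end{equation}

For spherical $J$, let $V^J$ be the direct summand of $V$ formed by the components with depth in $\bigoplus_{j\in J}\mathbb N\alpha_j$. It is the Weyl module of $L_J$ with highest weight $\rho$. The space $V^J_\KK$ is stable under $P_J$ and is fixed pointwise by $U^J$. For $J=\{i\}$ it is the standard module of $\SL_2$, with basis $v,v_i$, where $v_i=\pm\wt s_iv$.

The orbit map embeds $L_J/B_J$ as a closed subscheme of the scheme of lines in $V^J$ \cite[II.8.5]{Jan03}. Over a local ring, every point of $L_J/B_J$ lifts to $L_J$. So for a local subring $S\subseteq\KK$ and $l\in L_J(\KK)$,
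\begin{equation}\label{eq:plucker}
\KK lv\text{ contains a unimodular vector of }V^J_S\quad\Longrightarrow\quad l\in L_J(S)B.
\end{equation}

\subsection{Buildings and posets of residues}
The chambers of the building of $G$ are the cosets $gB$, and its $J$-residues are the sets $gP_J/B$. For a set $\OO$ of chambers in any building, let $\PP_r(\OO)$ be the poset of residues of rank at most $r$ that meet $\OO$. We identify posets with their order complexes. Thus $\PP_1(\OO)$ is connected if and only if $\OO$ is gallery connected. We use three standard facts.
\begin{enumerate}
\item[(B1)] In a spherical building of rank $r$, a union of apartments through a common chamber is a shellable, hence $(r-2)$-connected, simplicial complex. As in the proof of the Solomon--Tits theorem \cite[Theorem~4.73]{AB08}, one adds the chambers in order of their distance to the common one.
\item[(B2)] The poset of all spherical residues of a building $\Delta$ is contractible \cite{Dav98}. If $\Delta$ is $n$-spherical, it follows that $\PP_{n-1}(\Delta)$ is $(n-2)$-connected: each remaining spherical residue has some rank $r\ge n$ and is attached as a cone over an $(r-2)$-connected complex.
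\item[(B3)] Let a group $\Gamma$ of type-preserving automorphisms act transitively on $\OO$. Then $\PP_2(\OO)$ is simply connected if and only if $\Gamma$ is the colimit of the stabilisers of the residues of rank at most $2$ through a fixed chamber of $\OO$. This is Tits' lemma \cite[Corollaire~1]{Tit86}.
\end{enumerate}

\section{Chambers over a regular local ring of dimension two}\label{sec:frames}

\subsection{Setting for Sections~\ref{sec:frames}, \ref{sec:families} and~\ref{sec:main}}
Let $R$ be a two-dimensional regular local ring with maximal ideal $\mm=(a,b)$, infinite residue field $k$ and field of fractions $\KK$. Let $\Delta=G/B$. For now, $A$ is arbitrary.

The ring $R$ is factorial. The rings $R_1=R[1/a]$ and $R_2=R_{(a)}$ are principal ideal domains, and
$$R_1\cap R_2=R,\qquad R_1^\times R_2^\times=\KK^\times.$$
For $\nu=1,2$, let $H_\nu$ be the stabiliser of $V_{R_\nu}$ in $G$. It contains $T_{R_\nu}$ and all $x_\alpha(R_\nu)$. It also contains $\varphi_i(\SL_2(R_\nu))$, as one checks over the localisations of $R_\nu$, where $\SL_2$ is generated by elementary matrices. Since $\SL_2(R_\nu)$ is transitive on $\mathbb P^1(\KK)$, induction along galleries shows that $H_\nu$ is transitive on $\Delta$.

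\subsection{Frames}
\begin{definition}
A \textbf{frame} of a chamber $C\in\Delta$ is a pair $(g_1,g_2)\in H_1\times H_2$ such that $g_1B=C$ and $g_1^{-1}g_2\in U^+$. For spherical $J$, the frame is \textbf{$J$-split} if $g_1^{-1}g_2\in U^J$.
\end{definition}

Every chamber $C$ has a frame. Indeed, choose $g_\nu\in H_\nu$ with $g_\nu B=C$, and remove the torus part of $g_1^{-1}g_2$ using $T=T_{R_1}T_{R_2}$.

Given a frame of $C$, the vector
$$v_C=g_1v=g_2v$$
lies in $V_{R_1}\cap V_{R_2}=V_R$. Its coordinates generate the unit ideal in both $R_1$ and $R_2$, so they have no common prime factor. Hence $C$ determines $v_C$ up to $R^\times$. Put
$$\mu(C)=\max\{m\mid v_C\in\mm^mV_R\}.$$
Let $\Delta_{\le m}$ and $\Delta_{<m}$ be the sublevel sets of $\mu$, and put
$$\Delta_0=\Delta_{\le0},\qquad\Omega=\{C\in\Delta\mid v^*(v_C)\in R^\times\}\subseteq\Delta_0.$$

For a residue $\RR$ of spherical type $J$, let $\RR_0$ be the set of chambers of $\RR$ that have a $J$-split frame. Put $M(\RR)=V_R\cap gV^J_\KK$, where $gB$ is any chamber of $\RR$.

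\begin{lemma}\label{lem:split}
Let $(g_1,g_2)$ be a $J$-split frame of a chamber in the $J$-residue $\RR$.
\begin{enumerate}
\item For every $h\in L_J(R)$, the pair $(g_1h,g_2h)$ is a $J$-split frame.
\item $M(\RR)=g_1V^J_R$.
\item For $C\in\RR$, we have $C\in\RR_0\iff v_C\notin\mm M(\RR)\iff C\in g_1L_J(R)B/B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The group $L_J(R)$ lies in $H_1\cap H_2$ and normalises $U^J$.

(2) For $z\in V^J_\KK$ we have $g_1z=g_2z$. This vector lies in $V_{R_\nu}$ if and only if $z$ does.

(3) If $C\in\RR_0$, then (2), applied to a $J$-split frame of $C$, shows that $v_C$ is part of a basis of $M(\RR)$. Next, write $C=g_1lB$ with $l\in L_J(\KK)$. If $v_C\notin\mm M(\RR)$, then $g_1^{-1}v_C$ is a unimodular vector of $V^J_R$ on the line $\KK lv$, so $l\in L_J(R)B$ by \eqref{eq:plucker}. The last condition implies the first by (1).
\end{proof}

\subsection{Panels}
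For a frame $(g_1,g_2)$ and $i\in I$, define $\kappa_i=\kappa_i(g_1,g_2)\in\KK$ by the condition $g_1^{-1}g_2\in U^{\{i\}}x_i(\kappa_i)$. Equivalently, $\kappa_i=v^*(g_1^{-1}g_2v_i)$. The frame is $\{i\}$-split if and only if $\kappa_i=0$.

\begin{lemma}\label{lem:panel}
Let $(g_1,g_2)$ be a frame of $C$, and let $\RR$ be the $i$-panel of $C$.
\begin{enumerate}
\item The set $\RR_0$ is nonempty.
\item For every $C'\in\RR\setminus\RR_0$ there is $C''\in\RR_0$ with $\mu(C'')<\mu(C')$.
\item If $C\in\RR_0$, then $\kappa_i(g_1,g_2)\in R_1+R_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $e=\begin{psmallmatrix}1&\kappa_i\\0&1\end{psmallmatrix}$ and $N=R_1^2\cap eR_2^2\subseteq\KK^2$. This is a reflexive $R$-lattice with $R_1N=R_1^2$ and $R_2N=eR_2^2$ \cite[\S4, no.~3]{Bou}. Since $R$ is regular local of dimension two, $N$ is free by the Auslander--Buchsbaum formula.

Let the columns of $h$ be a basis of $N$. Then $h\in\GL_2(R_1)$ and $e^{-1}h\in\GL_2(R_2)$. So $\det h\in R^\times$, and we may assume $\det h=1$. As $\varphi_i(h)$ normalises $U^{\{i\}}$, the pair
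$$\bigl(g_1\varphi_i(h),\ g_2\varphi_i(e^{-1}h)\bigr)$$
is an $\{i\}$-split frame of a chamber of $\RR$.

(2) By (1) and Lemma~\ref{lem:split}, the module $M(\RR)$ has a basis $v_{C_1},v_{C_2}$ with $C_1,C_2\in\RR_0$, and $v_{C'}\in\mm M(\RR)$. Hence $\mu(C')>\min(\mu(C_1),\mu(C_2))$.

(3) By Lemma~\ref{lem:split}(3), there is $h'\in\SL_2(R)$ such that $hh'$ is upper triangular. Write $hh'=\begin{psmallmatrix}\varepsilon&c\\0&\varepsilon^{-1}\end{psmallmatrix}$. This matrix lies in $\SL_2(R_1)$, and $e^{-1}hh'$ lies in $\SL_2(R_2)$. Therefore $\varepsilon\in R^\times$, $c\in R_1$ and $c-\kappa_i\varepsilon^{-1}\in R_2$.
\end{proof}

\section{Families of frames}\label{sec:families}

\subsection{Generic parameters}
Let $\bt=(t_1,\dots,t_N)$ be variables. A property holds for \textbf{generic} $\br\in R^N$ if there is $\delta\in R[\bt]\setminus\mm[\bt]$ such that it holds whenever $\delta(\br)\notin\mm$. Since $k$ is infinite, finitely many generic conditions can always be met simultaneously.

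\begin{lemma}\label{lem:generic}
Let $p$ be a nonzero polynomial in $\bt$ with coefficients in an $R$-module. Then $p(\br)\ne0$ for generic $\br$.
\end{lemma}
\begin{proof}
Let $E$ be the submodule generated by the coefficients of $p$. By Nakayama's lemma, $p$ is nonzero modulo $\mm E$. Take for $\delta$ a lift of one of its nonzero coordinates in a $k$-basis of $E/\mm E$.
\end{proof}

\begin{definition}
A \textbf{family} is a map $\br\mapsto(g_1(\br),g_2(\br))$ from some $R^N$ to the set of frames, where $g_\nu(\br)$ is a fixed product of constant elements of $H_\nu$ and of factors $x_\alpha(p(\br))$ with $\alpha\in\Phi$ and $p\in R_\nu[\bt]$. Its \textbf{members} are the chambers $C(\br)=g_1(\br)B$.

A set $\OO\subseteq\Delta$ is \textbf{ample of level $m$} if $\Delta_{<m}\subseteq\OO\subseteq\Delta_{\le m}$ and every family with a member in $\OO$ has its generic members in $\OO$.
\end{definition}

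In a family, $\kappa_i(g_1(\br),g_2(\br))$ is a polynomial in $\br$ with coefficients in $\KK$. The vector $v_{C(\br)}=g_\nu(\br)v$ is a polynomial with coefficients in $V_{R_\nu}$ for both values of $\nu$, hence with coefficients in $V_R$.

\begin{lemma}\label{lem:examples}
The sets $\Delta_{<m}$ and $\Delta_{\le m}$ are ample of level $m$, and $\Omega$ is ample of level $0$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:generic} to $v_{C(\br)}$ modulo $\mm^mV_R$, to $v_{C(\br)}$ modulo $\mm^{m+1}V_R$, and to $v^*(v_{C(\br)})$ modulo $\mm$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
For every family $F$ and every $i\in I$, one of the following holds.
\begin{enumerate}
\item[(a)] For generic $\br$, the chamber $C(\br)$ is $i$-adjacent to a chamber with a smaller value of $\mu$.
\item[(b)] There are $p_\nu\in R_\nu[\bt]$ such that the frame $\bigl(g_1(\br)x_i(p_1(\br)),\,g_2(\br)x_i(p_2(\br))\bigr)$ is $\{i\}$-split for all $\br$.
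\end{enumerate}
\end{lemma}
\begin{proof}
Consider the polynomial $\kappa_i$ modulo the $R$-submodule $R_1+R_2$ of $\KK$. If it is nonzero, then (a) follows from Lemma~\ref{lem:generic} and Lemma~\ref{lem:panel}(2),(3). Otherwise $\kappa_i=p_1-p_2$ for some $p_\nu\in R_\nu[\bt]$, and (b) holds.
\end{proof}

In case (b), we define the \textbf{$i$-extension} of $F$. It has three more parameters $\br'=(r_1',r_2',r_3')$ and is given by
\begin{equation}\label{eq:extension}
g_\nu(\br,\br')=g_\nu(\br)\,x_i(p_\nu(\br))\,x_i(r_1')x_{-i}(r_2')x_i(r_3').
\end{equation}
It is a family by Lemma~\ref{lem:split}(1), and $C(\br,0)=C(\br)$. The products $x_i(r_1')x_{-i}(r_2')$ reach every point of $\mathbb P^1(R)$, because $R$ is local. So for fixed $\br$, the members $C(\br,\br')$ are exactly the chambers of $\RR_0$, where $\RR$ is the $i$-panel of $C(\br)$.

\subsection{Spherical residues}
The next proposition shows that the only plateaus of $\mu$ in a spherical residue that do not lead downwards lie in $\RR_0$.

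\begin{prop}\label{prop:exit}
Let $\RR$ be a residue of spherical type $J$. Let $\mathcal X$ be a gallery connected component of $\RR\cap\Delta_{\le m}$ that does not meet $\Delta_{<m}$. Then $\mathcal X\subseteq\RR_0$.
\end{prop}
\begin{proof}
Let $(g_1,g_2)$ be a frame of $C\in\mathcal X$, and let $w_J=s_{i_1}\cdots s_{i_d}$ be a reduced expression. We construct families $F_0,\dots,F_d$ whose generic members lie in $\mathcal X$. Let $F_0$ be the constant family $(g_1,g_2)$.

Suppose that $F_{l-1}$ has been constructed. Case (a) of Lemma~\ref{lem:dichotomy} cannot hold for $F_{l-1}$ and $i_l$, because $\mathcal X$ does not meet $\Delta_{<m}$. So we can take for $F_l$ the $i_l$-extension of $F_{l-1}$. It has a member in $\Delta_{\le m}$, so its generic members lie in $\Delta_{\le m}$. They are $i_l$-adjacent to generic members of $F_{l-1}$, and therefore lie in $\mathcal X$.

Now set all parameters of $F_d$ equal to $1$. By \eqref{eq:extension}, we obtain a frame whose two entries have the form
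$$g_\nu\,x_{i_1}(*)\wt s_{i_1}\cdots x_{i_d}(*)\wt s_{i_d}=g_\nu u_\nu\wt w_J,\qquad u_\nu\in U_J^+(R_\nu),$$
where the starred entries lie in $R_\nu$. Since this is a frame,
$$(g_1u_1)^{-1}(g_2u_2)\in U^+\cap\wt w_JU^+\wt w_J^{-1}=U^J.$$
Hence $(g_1u_1,g_2u_2)$ is a $J$-split frame of $C$.
\end{proof}

\begin{prop}\label{prop:apartments}
Let $\RR$ be a residue of spherical type $J$, let $\OO$ be ample, and let $C_1,\dots,C_q\in\OO\cap\RR_0$. Then there are apartments $\Sigma_1,\dots,\Sigma_q$ of $\RR$ that are contained in $\OO$, have a chamber in common, and satisfy $C_l\in\Sigma_l$.
\end{prop}
\begin{proof}
Fix a $J$-split frame $(g_1,g_2)$ in $\RR$. By Lemma~\ref{lem:split}, $C_l=g_1h_lB$ with $h_l\in L_J(R)$. Parametrise $U_J^+(R)$ by ordered products $u(\br)=\prod_\beta x_\beta(r_\beta)$. Then
$$\Sigma_l(\br)=\{g_1h_lu(\br)\wt wB\mid w\in\mathcal W_J\}$$
is an apartment of $\RR$ containing $C_l$. For fixed $l$ and $w$, the chambers $g_1h_lu(\br)\wt wB$ are the members of a family, by Lemma~\ref{lem:split}(1).

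We show by induction on $\ell(w)$ that this family has a member in $\OO$. For $w=1$ this is clear. Suppose that $g_1h_lu\wt wB\in\OO$ with $u\in U_J^+(R)$, and let $i\in J$ satisfy $\ell(ws_i)>\ell(w)$. The family with members $g_1h_lu\wt wx_{-i}(r)B$ meets $\OO$ at $r=0$. It therefore meets $\OO$ at some $r\in R^\times$. Since $x_{-i}(r)B=x_i(\pm r^{-1})\wt s_iB$, this member equals
$$g_1h_l\,u\,x_{w\alpha_i}(\pm r^{-1})\,\wt w\wt s_iB.$$
As $w\alpha_i>0$, it belongs to the family attached to $ws_i$.

Consequently $\Sigma_l(\br)\subseteq\OO$ for generic $\br$. The map $\br\mapsto h_lu(\br)\wt w_JB_J$ is an open immersion of an affine space into $L_J/B_J$ over $R$. So there is a nonempty open subset $Y_l$ of $(L_J/B_J)_k$ with the following property: every $R$-point of $L_J/B_J$ whose reduction lies in $Y_l$ comes from some $\br$ with $\Sigma_l(\br)\subseteq\OO$.

The flag variety is irreducible and rational, and $k$ is infinite, so $Y_1,\dots,Y_q$ have a common $k$-point. Any lift of it to an $R$-point gives the common chamber.
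\end{proof}

\section{Ample systems in buildings}\label{sec:ample}

This section is independent of Kac--Moody groups. Let $\Delta$ be a building over $I$, and let $\mu\colon\Delta\to\mathbb N$ be a function with sublevel sets $\Delta_{\le m}$ and $\Delta_{<m}$.

Let $\RR$ be a residue of rank $r\ge1$. We call $\OO\subseteq\Delta$ \textbf{well connected in $\RR$} if the poset of proper residues of $\RR$ that meet $\OO$ is empty or $(r-2)$-connected. For $r=1$ this always holds.

\begin{definition}
An \textbf{ample system} for $\mu$ consists of collections $\AAA_m$ ($m\in\mathbb N$) of sets $\OO$ with $\Delta_{<m}\subseteq\OO\subseteq\Delta_{\le m}$, subject to the following axioms.
\begin{enumerate}
\item[(A1)] $\AAA_m$ contains $\Delta_{<m}$ and $\Delta_{\le m}$, and is closed under finite intersections. A panel that meets two sets of $\AAA_m$ meets their intersection.
\item[(A2)] If $\OO\in\AAA_m$ and $i\in I$, then $\AAA_m$ contains the set $\OO^i$ of chambers of $\Delta_{\le m}$ that are equal or $i$-adjacent to a chamber of $\OO$.
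\item[(A3)] For every spherical residue $\RR$, the set $\RR\cap\Delta_{\le m}$ is empty or gallery connected.
\item[(A4)] If a spherical residue $\RR$ does not meet $\Delta_{<m}$, then every $\OO\in\AAA_m$ is well connected in $\RR$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:ample}
Let $\Delta$ be $n$-spherical with $n\ge2$, and let $(\AAA_m)$ be an ample system. Then $\PP_{n-1}(\OO)$ is $(n-2)$-connected for every nonempty $\OO\in\AAA_0$.
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{lem:step}
Let $\OO\subseteq\OO'$ be sets of chambers in a building, and let $i$ be a type such that the $i$-panel of each chamber of $\OO'$ meets $\OO$. Let $0\le j\le r-1$.
\begin{enumerate}
\item Suppose that $\OO$ is well connected in all residues of rank $r+1$. Then a map $S^j\to\PP_r(\OO)$ that is null-homotopic in $\PP_r(\OO')$ is null-homotopic in $\PP_r(\OO)$.
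\item Suppose that $\OO'$ is well connected in all residues of rank $r$. Then every map $S^j\to\PP_r(\OO')$ is homotopic to a map into $\PP_r(\OO)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a $J$-residue $\RR$, let $\theta(\RR)$ be the $(J\cup\{i\})$-residue containing it. This defines poset maps $\theta\colon\PP_p(\OO')\to\PP_{p+1}(\OO)$. Since $\RR\subseteq\theta(\RR)$, both composites
$$\PP_p(\OO)\hookrightarrow\PP_p(\OO')\xrightarrow{\theta}\PP_{p+1}(\OO)\quad\text{and}\quad\PP_p(\OO')\xrightarrow{\theta}\PP_{p+1}(\OO)\hookrightarrow\PP_{p+1}(\OO')$$
are homotopic to the inclusions.

If a set $\EE$ is well connected in all residues of rank $p+1$, then $\PP_{p+1}(\EE)$ arises from $\PP_p(\EE)$ by attaching cones over $(p-1)$-connected subcomplexes. So the pair $(\PP_{p+1}(\EE),\PP_p(\EE))$ is $p$-connected. For (1), apply this with $\EE=\OO$ and $p=r$, and use the first composite. For (2), apply it with $\EE=\OO'$ and $p=r-1$, and use the second.
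\end{proof}

For $\EE_0\in\AAA_m$ and a word $i_1\cdots i_N$ in $I$, put $\EE_l=(\EE_{l-1})^{i_l}$. These sets increase with $l$ and lie in $\AAA_m$ by (A2). We call them the \textbf{chain} of the word. Suppose that finitely many chambers are each joined to $\EE_0$ by a gallery in $\Delta_{\le m}$. Then they all lie in $\EE_N$, provided the word is the concatenation of the types of these galleries, each read starting from $\EE_0$.

\begin{lemma}\label{lem:local}
Every $\OO\in\AAA_m$ is well connected in every spherical residue.
\end{lemma}
\begin{proof}
Let $\RR$ be a spherical residue of type $J$ and rank $r\ge2$. We argue by induction on $r$, and for fixed $r$ by induction on $m$. All posets are formed inside the building $\RR$. By (A4), we may assume that $\RR$ meets $\Delta_{<m}$; in particular $m>0$.

Let $f\colon S^j\to\PP_{r-1}(\OO\cap\RR)$ with $0\le j\le r-2$. Its image involves finitely many residues. Choose a chamber of $\OO$ in each of them. By (A3), these chambers are joined to $\EE_0=\Delta_{<m}$ by galleries in $\RR\cap\Delta_{\le m}$. So $f$ maps into $\PP_{r-1}(\OO\cap\EE_N\cap\RR)$, for the chain of some word in $J$.

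By (A1), the sets $\OO\cap\EE_l$ belong to $\AAA_m$, and the $i_l$-panel of each chamber of $\OO\cap\EE_l$ meets $\OO\cap\EE_{l-1}$. By induction on $r$, these sets are well connected in residues of rank $r-1$. Applying Lemma~\ref{lem:step}(2) $N$ times, we homotope $f$ into $\PP_{r-1}(\Delta_{<m}\cap\RR)$. Since $\Delta_{<m}=\Delta_{\le m-1}\in\AAA_{m-1}$, it is null-homotopic there by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ample}]
Let $f\colon S^j\to\PP_{n-1}(\OO)$ with $0\le j\le n-2$. By (B2) and compactness, $f$ is null-homotopic in $\PP_{n-1}(\Delta_{\le m})$ for some $m$. Choose $m$ minimal. Put $\EE_0=\Delta_{<m}$ if $m>0$, and $\EE_0=\OO$ if $m=0$. In both cases $\OO\subseteq\EE_0\in\AAA_m$.

A null-homotopy takes place in a finite connected subcomplex, whose vertices are spherical residues. By (A3), the chambers of $\Delta_{\le m}$ in these residues all lie in one gallery connected component of $\Delta_{\le m}$. This component meets $\EE_0$. Hence $f$ is null-homotopic in $\PP_{n-1}(\EE_N)$, for the chain of some word.

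Residues of rank $n$ are spherical, so each $\EE_l$ is well connected in them by Lemma~\ref{lem:local}. Applying Lemma~\ref{lem:step}(1) $N$ times, we find that $f$ is null-homotopic in $\PP_{n-1}(\EE_0)$. By minimality, $m=0$, and so $\EE_0=\OO$.
\end{proof}

\section{The ample system of $G_R^{\min}$}\label{sec:main}

We return to the setting of Section~\ref{sec:frames}. Let $\AAA_m$ be the collection of ample sets of level $m$.

\subsection{Verification of the axioms}
\begin{prop}\label{prop:axioms}
The collections $\AAA_m$ form an ample system for $\mu$.
\end{prop}
\begin{proof}
(A1) The first assertion follows from Lemma~\ref{lem:examples} and the definition. Let a panel $\RR$ meet $\OO,\OO'\in\AAA_m$. If $\RR$ meets $\Delta_{<m}$, we are done. Otherwise $\RR\cap\Delta_{\le m}\subseteq\RR_0$ by Lemma~\ref{lem:panel}(2). Now $\RR_0$ is the set of members of one family, namely the extension of a constant split frame. Its generic members lie in $\OO\cap\OO'$.

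(A2) Let $F$ be a family with a member $C(\br_0)\in\OO^i$. Its generic members lie in $\Delta_{\le m}$. In case (a) of Lemma~\ref{lem:dichotomy}, they are $i$-adjacent to chambers of $\Delta_{<m}\subseteq\OO$, and so lie in $\OO^i$.

In case (b), let $\RR$ be the $i$-panel of $C(\br_0)$, and pick $C'\in\RR\cap\OO$. Either $C'\in\RR_0$, or $\RR_0$ meets $\Delta_{<m}$ by Lemma~\ref{lem:panel}(2). Either way, the $i$-extension of $F$ has a member in $\OO$. Hence $C(\br,\br')\in\OO$ whenever $\delta(\br,\br')\notin\mm$, for some polynomial $\delta$ that is nonzero modulo $\mm$. Fix $\br'$ such that $\delta(\bt,\br')\notin\mm[\bt]$. Then $C(\br)\in\OO^i$ for generic $\br$.

(A3) Take a component of $\RR\cap\Delta_{\le m}$ and a chamber $C$ of it on which $\mu$ is minimal. Proposition~\ref{prop:exit}, applied at level $\mu(C)$, gives $C\in\RR_0$. So every component meets $\RR_0$. By Proposition~\ref{prop:apartments}, any two chambers of $\RR_0\cap\Delta_{\le m}$ lie in the same component.

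(A4) By Proposition~\ref{prop:exit}, $\OO\cap\RR\subseteq\RR_0$. Let $r$ be the rank of $\RR$. By Proposition~\ref{prop:apartments} and (B1), every finite subcomplex of the poset in question lies in an $(r-2)$-connected subcomplex.
\end{proof}

Combining this with Theorem~\ref{thm:ample} gives our geometric result.

\begin{theorem}\label{thm:conn}
If $A$ is $n$-spherical with $n\ge2$, then $\PP_{n-1}(\Delta_0)$ and $\PP_{n-1}(\Omega)$ are $(n-2)$-connected.
\end{theorem}

\subsection{Purity and injectivity}
\begin{lemma}\label{lem:orbits}
Let $J$ be spherical, $g\in G_R^{\min}$ and $u\in\oU_R^-$. Then
$$\Delta_0\cap(gP_J/B)=gL_J(R)B/B\quad\text{and}\quad\Omega\cap(uP_J/B)=uU_J^-(R)B/B.$$
If $A$ is $2$-spherical, then $\Delta_0=G_R^{\min}B/B$ and $\Omega=\oU^-_RB/B$.
\end{lemma}
\begin{proof}
The pair $(g,g)$ is a $J$-split frame, so the first equality follows from Lemma~\ref{lem:split}(3). For $h\in L_J(R)$, we have $uhB\in\Omega$ if and only if $v^*(hv)\in R^\times$. As $R$ is local, this means that $h\in U_J^-(R)B_J(R)$, which gives the second equality.

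If $A$ is $2$-spherical, then $\Delta_0$ and $\Omega$ are gallery connected by Theorem~\ref{thm:conn}. The last assertion follows by induction along galleries starting at $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We begin with the final assertion. If $u\in U^-$ and $uv\in V_R$, then $uB\in\Omega$, since $v^*(uv)=1$. By Lemma~\ref{lem:orbits} and $U^-\cap B=\{1\}$, we get $u\in\oU_R^-$. Now apply (F1).

Next, let $S\subseteq\KK$ be a subring, and suppose that $ut\in U^-T$ stabilises all $V(\lambda)_S$. The coefficient of $v_\lambda$ in $(ut)^{\pm1}v_\lambda$ is $\lambda(t)^{\pm1}$. Letting $\lambda$ run over the fundamental weights, we obtain
\begin{equation}\label{eq:torus}
t\in T_S\qquad\text{and}\qquad uv\in V_S.
\end{equation}

The implication (1)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(3) holds because $R=\bigcap_\pp R_\pp$.

(3)$\Rightarrow$(2). Put $S=R_\pp$, a discrete valuation ring with infinite residue field. Since $\SL_2(S)$ is transitive on $\mathbb P^1(\KK)$, we have $G=G_S^{\min}B=G_S^{\min}U^-T$. So we may assume that $g=ut$, with $u$ and $t$ as in \eqref{eq:torus}. Write $uB=g'B$ with $g'\in G_S^{\min}$. The vectors $uv$ and $g'v$ are proportional and unimodular, so $v^*(g'v)\in S^\times$. By \eqref{eq:bigcell}, $g'\in\oU_S^-B$. Hence $u\in\oU_S^-$ and $g\in G_S^{\min}$.

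(2)$\Rightarrow$(1). The elements satisfying (2) form an $\omega$-stable group containing $G_R^{\min}$. If $g$ belongs to this group, then $gB\in\Delta_0$ by (3). By Lemma~\ref{lem:orbits}, we may therefore assume that $g\in B$. Then $\omega(g)=ut\in U^-T$ satisfies (3). By \eqref{eq:torus} and the first paragraph, $\omega(g)\in G_R^{\min}$, and hence $g\in G_R^{\min}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Lemma~\ref{lem:orbits}, $\oU_R^-$ acts simply transitively on $\Omega$, and the stabiliser of the $J$-residue of $B$ is $U_J^-(R)$ for $|J|\le2$. By Theorem~\ref{thm:conn}, $\PP_2(\Omega)$ is simply connected. So (B3) shows that the composite
\begin{equation}\label{eq:amalgam}
\tU(R)\twoheadrightarrow U_R^-\xrightarrow{\ \varphi_R\ }\oU_R^-\quad\text{is an isomorphism.}
\end{equation}
Therefore $\varphi_R$ is injective on $U_R^-$ and, after applying $\omega$, on $U_R^+$.

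Let $g\in\ker\varphi_R$. Then $v^*(gv)=1$, so \eqref{eq:bigcell} gives $g=u_-tu_+$ with $u_\pm\in U_R^\pm$ and $t\in T_R$. The product map $U^-\times T\times U^+\to G$ is injective, so all three factors lie in $\ker\varphi_R$. Hence $g=1$. The assertion about $\mathrm{CT}_A(R)$ now follows from (F3).
\end{proof}

\subsection{Optimality of the hypotheses}
\begin{proof}[Proof of Proposition~\ref{propC}]
Fix $i\in I$, and let $h\in\SL_2(\KK)$ have first column $(a,b)$. The chamber $C=\varphi_i(h)B$ has $v_C=av+bv_i$, so $\mu(C)=1$.

(1) Let $I=\{i,j\}$ and put $g=\varphi_i(h)x_{-j}(1)\varphi_i(h)^{-1}$. Since $x_i(\KK)$ commutes with $x_{-j}(1)$, the element $g$ does not depend on the second column of $h$. For each $\pp$ of height one we may choose $h\in\SL_2(R_\pp)$, so $g\in G^{\min}_{R_\pp}$.

The building is a tree, and $(B,C,gC,gB)$ is a minimal gallery of type $(i,j,i)$. The set $G_R^{\min}B/B$ is gallery connected and contained in $\Delta_0$. If it contained $gB$, it would contain $C$. So $g\notin G_R^{\min}$.

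(2) Let $X$ be the building viewed as a simplicial complex. It is two-dimensional and, by (B2), contractible. Let $X_0$ be the subcomplex spanned by the chambers of $\Delta_0$; its barycentric subdivision is $\PP_2(\Delta_0)$. We first show that $H_1(X_0)\ne0$.

Let $\RR$ be the residue of $C$ of type $J=I\setminus\{i\}$. We claim that $\RR$ does not meet $\Delta_0$. Otherwise $gB\in\RR$ for some $g\in G_R^{\min}$, by Lemma~\ref{lem:orbits}. Let $\lambda$ be the $i$-th fundamental weight, so that $P_J$ stabilises $\KK v_\lambda$. Then $gv_\lambda$ is a unimodular vector of $V(\lambda)_R$ proportional to $av_\lambda\pm b\wt s_iv_\lambda$, which is impossible.

By Proposition~\ref{prop:exit}, it follows that $C\in\RR_0$. The set $\OO=(\Delta_{<1})^i$ is ample of level $1$ and contains $C$. By Proposition~\ref{prop:apartments}, it contains an apartment $\Sigma$ of $\RR$. The chambers of $\Sigma$ form a disc in $X$, and none of them lies in $X_0$. The boundary of this disc consists of their $i$-panels, which do lie in $X_0$. As $X$ has no $3$-cells, the disc defines a nonzero class in $H_2(X,X_0)\cong H_1(X_0)$.

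Now let $\widehat G$ be the colimit of the groups $P_{J'}\cap G_R^{\min}$ with $J'\subsetneq I$. By (B3), the map $\widehat G\to G_R^{\min}$ is not injective. By Lemma~\ref{lem:orbits}, $P_{J'}\cap G_R^{\min}=L_{J'}(R)(B\cap G_R^{\min})$. By Theorem~\ref{thmB} and \eqref{eq:torus}, transported by $\omega$, the group $B\cap G_R^{\min}$ is generated by $T_R$ and the $x_j(R)$. Hence $\mathrm{CT}_A(R)\to\widehat G$ is onto. It follows that $\mathrm{CT}_A(R)\to G_R^{\min}$ is not injective, and (F3) completes the proof.
\end{proof}

\section{Unipotent subgroups over affine surfaces}\label{sec:global}

In this section, $A$ is $2$-spherical and all rings are domains containing a fixed infinite field.

The commutator relations are homogeneous for the height. So for $s\in S$, the rule $x_{-i}(r)\mapsto x_{-i}(sr)$ defines endomorphisms $\tau_s$ of each $U_J^-(S)$ and of $\tU(S)$. For $s\in\KK$, it also defines an endomorphism of $U^-$: this is trivial if $s=0$, and is induced by a diagonal automorphism of $G$ otherwise.

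For an ideal $\fa$ of $S$, let $U_J^-(\fa)$ be the kernel of $U_J^-(S)\to U_J^-(S/\fa)$. Let $\tU(\fa)$ be the colimit of these groups over $|J|\le2$.

\begin{lemma}\label{lem:excision}
Let $S_0\subseteq S$ be rings, and let $\fa=\bigoplus_{q\in\mathbb Q_{>0}}Sy^q$, where $y$ is a variable.
\begin{enumerate}
\item The kernel of $\tU(S_0\oplus\fa)\to\tU(S_0)$ is the image of $\tU(\fa)$, and is generated by the subgroups $x_{-i}(\fa)$.
\item If $A$ is simply laced and $3$-spherical, then $\tU(\fa)\to\tU(S_0\oplus\fa)$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $S'=S\oplus\fa$. For spherical $J$, the group $U_J^-(\fa)$ is the increasing union, as $q\to0$, of the subgroups $\tau_{y^q}U_J^-(S')\cong U_J^-(S')$. By (F1), it is therefore generated by the $x_{-j}(\fa)$ with $j\in J$.

(1) Conjugation by $x_{-i}(s)$, for $s\in S_0$, maps $x_{-j}(\fa)$ into $U^-_{\{i,j\}}(\fa)$. So the image of $\tU(\fa)$ is normal. Together with the image of the section $\tU(S_0)\to\tU(S_0\oplus\fa)$, it generates the whole group. This proves (1).

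(2) We use \cite[Theorem~A]{Cor26}: for a simply laced Cartan matrix and a ring in which $1$ is a sum of two units, the maximal unipotent subgroup is the amalgam of its standard subgroups of rank at most $2$. This applies to $U_J^-(S')$ for $|J|\le3$. Passing to the union above, the same holds for $U_J^-(\fa)$. We thus get compatible morphisms $U_J^-(\fa)\to\tU(\fa)$ for all $|J|\le3$.

Let $s\in S_0$ and $i\in I$. For $|J|\le2$, conjugation by $x_{-i}(s)$ maps $U_J^-(\fa)$ into $U^-_{J\cup\{i\}}(\fa)$. These maps are compatible, so they define an endomorphism of $\tU(\fa)$. Whenever $i\in J$ and $|J|\le3$, this endomorphism is induced on the image of $U_J^-(\fa)$ by conjugation, as one sees on generators.

These endomorphisms satisfy the relations of $U^-_{J'}(S_0)$ for $|J'|\le2$. Indeed, it suffices to check this on each $x_{-j}(\fa)$, and that computation takes place in $U^-_{J'\cup\{j\}}(\fa)$. So $\tU(S_0)$ acts on $\tU(\fa)$. The decompositions $U_J^-(S_0\oplus\fa)=U_J^-(\fa)\rtimes U_J^-(S_0)$ now give a morphism
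$$\tU(S_0\oplus\fa)\to\tU(\fa)\rtimes\tU(S_0).$$
Its composite with $\tU(\fa)\to\tU(S_0\oplus\fa)$ is the inclusion of the first factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Every localisation $R_\mm$ at a maximal ideal is a two-dimensional regular local ring with infinite residue field. We will use twice that $\tU$ commutes with directed unions of rings.

For nonzero $f\in R$, put $S_0=R[\xi,\eta]$ and $S=R_f[\xi,\eta]$, and let $\fa$ be as in Lemma~\ref{lem:excision}. The ring $S_0\oplus\fa$ is the directed union of the polynomial rings $S_0[z]$, where $z=y^{1/M}/f^N$. For $r,r'\in R$, the specialisation
\begin{equation}\label{eq:special}
\xi\mapsto r,\qquad\eta\mapsto r',\qquad z\mapsto1
\end{equation}
sends $\xi+\eta y$ to $r+f^{MN}r'$. For $\wt u$ in $\tU(R)$ or in $\tU(R_f)$, put
$$h(\wt u)=\tau_{\xi+\eta y}(\wt u)\,\tau_\xi(\wt u)^{-1}.$$
This element becomes trivial at $y=0$.

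(1) Let $u\in U^-$ satisfy $uv\in V_R$, and let $\mm$ be a maximal ideal. By Theorem~\ref{thmB}, $u$ is the image of some $\wt u\in\tU(R_f)$ with $f\notin\mm$. By Lemma~\ref{lem:excision}(1), the element $h(\wt u)\in\tU(S\oplus\fa)$ is a product of elements $x_{-i}(p)$ with $p\in\fa$. For suitable $M$ and $N$, this identity holds in $\tU(S[z])$ and all the $p$ lie in $S_0[z]$. Specialising as in \eqref{eq:special}, we obtain
$$\tau_{r+f^{MN}r'}(u)\in\oU^-_R\,\tau_r(u)\qquad\text{for all }r,r'\in R.$$
So the function $r\mapsto\oU_R^-\tau_r(u)$ on $R$ is invariant under translation by the ideal $f^{MN}R$, which is not contained in $\mm$. As $\mm$ varies, these ideals add up to $R$, and the function is constant. Comparing $r=1$ with $r=0$ gives $u\in\oU_R^-$. Now apply (F1).

(2) Let $\wt u\in\tU(R)$ have trivial image in $U^-$, and let $\mm$ be a maximal ideal. By \eqref{eq:amalgam}, $\wt u$ is trivial in $\tU(R_\mm)$, hence in $\tU(R_f)$ for some $f\notin\mm$.

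By Lemma~\ref{lem:excision}(1), the element $h(\wt u)\in\tU(S_0\oplus\fa)$ comes from $\tU(\fa)$. It becomes trivial in $\tU(S\oplus\fa)$. By Lemma~\ref{lem:excision}(2), applied with $S$ in place of $S_0$, it is therefore trivial in $\tU(S_0\oplus\fa)$, and so in $\tU(S_0[z])$ for some $M$ and $N$.

Specialising as in \eqref{eq:special}, we see that $r\mapsto\tau_r(\wt u)$ is invariant under translation by $f^{MN}R$. As in (1), this function is constant, so $\wt u=\tau_0(\wt u)=1$. Thus $\tU(R)\to U^-$ is injective, and its image is described by (1). Since $\tU(R)\to U_R^-$ is onto, $\varphi_R$ is injective on $U_R^-$, and by symmetry on $U_R^+$.
\end{proof}

\end{document}
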